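\documentclass[10pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,booktabs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\xbar}{\overline{\mathbf{x}}}
\newcommand{\bal}{\mathcal{U}^{\mathrm{balanced}}}
\newcommand{\ER}{f_{\textup{ER}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Optimal Distortion and Proportional Fairness \\ by Repeated Scoring}
\author{Claude}
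\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probabilistic voting rule turns rankings of $m$ alternatives into a lottery. Its
\emph{distortion} is the worst-case factor of social welfare that it loses by not seeing the
utilities behind the rankings. Ebadian, Kahng, Peters, and Shah proved that distortion
$2\sqrt m$, which is optimal up to a constant factor, can be achieved in polynomial time for
balanced utilities, a class that contains the unit-sum and unit-range utilities. Their rule is
built on a stable lottery over committees, which is obtained from the minimax theorem and computed
by a separate algorithm for zero-sum games.

We give a short proof of this result that needs neither games nor committees. Our rule is an
explicit recurrence: for $\lceil 3\ln m\rceil$ rounds, it multiplies the weight of each
alternative by a positional score, and then it averages. The whole analysis rests on one Riemann
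sum, the AM-GM inequality, and $e^y\ge 1+y$. With more rounds, the constant $2$ improves to
$\sqrt e+o(1)$.

Changing the score function, we also obtain the $O(\log m)$ bound on \emph{proportional fairness}
of the same authors, again with an explicit rule.
\end{abstract}

\section{Introduction}

We study how much social welfare a voting rule can guarantee when agents reveal the order of their
utilities over $m$ alternatives, but not the values. The standard measure is \emph{distortion}
\citep{PR06}: the worst-case ratio of the best achievable welfare to the expected welfare of the
rule. For unit-sum utilities, \citet{BCHLPS15} placed the optimal distortion between
$\Omega(\sqrt m)$ and $O(\sqrt m\log^* m)$. The main theorem of \citet[Theorem~3.4]{EKPS24} closes
this gap. It gives distortion $2\sqrt m$, even on the larger class of \emph{balanced} utilities.

Their proof has three layers. First, the minimax theorem, applied to a game between committees and
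alternatives and combined with a sampling argument, shows that a \emph{stable lottery} over
committees of size $\sqrt m$ exists. Second, stability is converted into a welfare guarantee.
Third, to get an efficient rule, one invokes an algorithm that approximately solves this game, in
which one player has superpolynomially many strategies.

We replace the first and third layers by a single elementary lemma. Given a lottery, call the
\emph{position} of an alternative $a$ in a ranking the probability of drawing $a$ or something
better. Let an alternative in position $s$ earn $e^{-2\sqrt m\, s}$ points. Starting from the
uniform lottery, multiply every probability by the average number of points earned, renormalize,
and repeat. Lemma~\ref{lem:key} says that, under the average of the first $O(\log m)$ lotteries,
every alternative has score $O(1/\sqrt m)$. The welfare guarantee follows in two lines
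(Theorem~\ref{thm:main}). The complete proof is in Sections~\ref{sec:scoring}
and~\ref{sec:exp}, and it relies on no result from the literature. There is no separate algorithm
to analyze, because the rule is the recurrence itself.

The same lemma, with a harmonic score in place of the exponential one, proves the other central
upper bound of \citet[Theorem~4.2]{EKPS24}, on proportional fairness. It also yields the existence
of exactly stable lotteries, and so recovers their distortion theorem for their own rule
(Appendix~\ref{app:stable}). Table~\ref{tbl:overview} compares the two approaches. We do not
revisit the matching lower bounds or the computation of instance-optimal lotteries.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & \citet{EKPS24} & This paper \\
\midrule
Distortion, balanced & $2\sqrt m$
  & $2\sqrt m$, or $(\sqrt e+o(1))\sqrt m$ \ [Thm.~\ref{thm:main}] \\
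\quad existence via & stable lotteries, minimax theorem & Lemma~\ref{lem:key} \\
\quad computation via & solving a zero-sum game & $O(\log m)$, or $O(\log^2 m)$, rounds \\
\midrule
Proportional fairness & $2(1+\ln(2m))$ & $2(1+\ln(m+1))$ \ [Thm.~\ref{thm:pf}] \\
\quad existence via & convex-concave minimax theorem & Lemma~\ref{lem:key} \\
\quad computation via & projected subgradient descent & $O(\log^2 m)$ rounds \\
\bottomrule
\end{tabular}
\caption{Guarantees and the tools behind them. A round is one pass over the ballots.}
\label{tbl:overview}
\end{table}

\subsection{Related Work}

\citet{CJMW20} proved that stable lotteries exist, and \citet{JMW20} shortened the argument.
Together with the welfare estimate of \citet{EKPS24}, this is the simplest earlier proof of the
$O(\sqrt m)$ bound that we know of. Recent work on utilitarian distortion continues to use stable
lotteries for this bound \citep{GKV25,GSS26}. We keep two ideas from this line of work. One is to
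mix with the uniform distribution, which goes back to \citet{BCHLPS15}. The other is to evaluate a
lottery against itself. In the minimax proofs, this is the step in which one player copies the
other; here it is inequality~\eqref{eq:riemann}.

\citet{CLRVW25} measure positions by probability mass and pass them through a general
``activation function'', and our scores are of this kind. The resulting equilibria, called
\emph{$g$-stable lotteries}, are applied to metric distortion by \citet{CFHRWY26}. Their existence
is proved with the minimax theorem or Kakutani's fixed-point theorem, and it implies that some
lottery satisfies the bound of Lemma~\ref{lem:key}. What we add is that, for log-convex functions,
a few rounds of scoring provably produce such a lottery, and that log-convex functions suffice for
both upper bounds of \citet{EKPS24}.

Multiplicative updates are a classical way to solve zero-sum games \citep{FS99}, and
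\citet{CJMW20} use them to compute stable lotteries. That method needs a step size and a regret
bound, neither of which appears below. Our update is closer to the algorithm of \citet{Cover84}
for log-optimal portfolios. The device of combining a telescoping product with log-convexity to
control the average iterate is not ours: \citet{CCLY19} use it to approximate the John ellipsoid,
and \citet{CL26} give a recent account of such methods in convex optimization. In voting,
\citet{BB24} study a related urn process whose time average approximates a maximal lottery.

\section{Preliminaries}

For a finite set $A$, we denote by $\Delta(A)$ the set of distributions (lotteries) on $A$. For
$w:A\to\mathbb R$ and $B\subseteq A$, put $w(B)=\sum_{b\in B}w(b)$.

\paragraph{Voting.}
There is a set $N$ of $n$ agents and a set $A$ of $m\ge2$ alternatives. A \emph{preference
profile} lists a strict ranking $\succ_i$ of $A$ for each $i\in N$, and a \emph{voting rule} maps
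profiles to $\Delta(A)$. Following \citet{EKPS24}, we write
$h_i(a)=\{a\}\cup\{b: b\succ_i a\}$.

\paragraph{Utilities.}
Agent $i$ has a utility function $u_i:A\to\mathbb R_{\ge0}$, not identically zero, which is
\emph{consistent} with her ranking: $b\succ_i a$ implies $u_i(b)\ge u_i(a)$. Her utility for a
lottery is $u_i(\xx)=\sum_b\xx(b)u_i(b)$. Dropping the terms outside $h_i(a)$ shows that
\begin{equation}\label{eq:consistent}
u_i(\xx)\ge \xx(h_i(a))\cdot u_i(a)\qquad\text{for all $\xx\in\Delta(A)$ and $a\in A$.}
\end{equation}

\paragraph{Utility classes.}
The class $\bal$ consists of the utility functions with $\max_a u(a)\le1\le\sum_a u(a)$. It
contains the \emph{unit-sum} functions ($\sum_a u(a)=1$) and the \emph{unit-range} functions
($\max_a u(a)=1$), and hence all nonzero $0/1$ \emph{approval} functions.

\subsection{Distortion}

The \emph{utilitarian welfare} of a lottery is $\UW(\xx)=\sum_{i\in N}u_i(\xx)$, and that of an
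alternative is $\UW(a)=\sum_{i\in N}u_i(a)$.

\begin{definition}[Distortion]
For a voting rule $f$ and a utility class $\mathcal U$, the distortion $\D_m(f,\mathcal U)$ is the
supremum of $\max_{a\in A}\UW(a)/\UW(\xx)$, where $\xx$ is the output of $f$. The supremum ranges
over all profiles with $m$ alternatives and all consistent utility functions from $\mathcal U$.
\end{definition}

\subsection{Proportional Fairness}

\begin{definition}[Proportional Fairness]
For a voting rule $f$, let $\D^{\PF}_m(f)$ be the supremum of
$\max_{a\in A}\frac1n\sum_{i\in N}u_i(a)/u_i(\xx)$, where $\xx$ is the output of $f$. The supremum
ranges over all profiles with $m$ alternatives and all consistent utility functions, with no
normalization imposed.
\end{definition}

By linearity, neither definition changes if $a$ is allowed to be a lottery.

\section{Distortion}

The harmonic rule of \citet{BCHLPS15} scores the alternatives once, and mixes the normalized
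scores with the uniform distribution. Rules of this form are strategyproof. Whatever nonincreasing
score vector they use, their distortion is therefore $\Omega(\sqrt{m\log m})$ for unit-sum
utilities \citep{BDG18} and $\Omega(m^{2/3})$ for unit-range utilities \citep{FM14}. We get past
these barriers by scoring more than once.

\subsection{Repeated Scoring}\label{sec:scoring}

A \emph{score function} is a nonincreasing function $g:[0,1]\to\mathbb R_{>0}$ such that $\ln g$
is convex. For distortion we only need $g(s)=e^{-\lambda s}$, whose logarithm is linear. Let
$I=\int_0^1g(s)\,ds$, and define the \emph{score} of an alternative $a$ under a lottery $\yy$ by
\[
\score(a,\yy)=\frac1n\sum_{i\in N}g\bigl(\yy(h_i(a))\bigr).
\]
A high score means that, for many agents, $\yy$ rarely delivers something as good as $a$.

\begin{definition}[Repeated Scoring Rule, $f_{g,T}$]\label{def:rule}
Give every alternative $a$ the weight $w_1(a)=1$. In rounds $t=1,\dots,T$, set
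\[
\xx_t(a)=\frac{w_t(a)}{w_t(A)}
\qquad\text{and}\qquad
w_{t+1}(a)=w_t(a)\cdot\score(a,\xx_t).
\]
Let $\xbar=\frac1T\sum_{t=1}^T\xx_t$. The rule $f_{g,T}$ outputs the lottery $\xx$ with
$\xx(a)=\frac12\xbar(a)+\frac1{2m}$.
\end{definition}

\begin{example}
Let $g(s)=8^{-s}$, and let three agents have the rankings $a\succ b\succ c$, $b\succ a\succ c$,
and $a\succ c\succ b$. In the first round, the three places on a ballot earn
$\frac12,\frac14,\frac18$ points, so $\xx_2=(\frac{10}{21},\frac7{21},\frac4{21})$. In the second
round, the second agent still gives $\frac12$ to her favorite. The other two are now better
served, and give only $8^{-10/21}\approx0.37$ to theirs.
\end{example}

\begin{lemma}\label{lem:key}
For every profile, score function $g$, integer $T\ge1$, and $a\in A$, we have
$\score(a,\xbar)\le m^{1/T}\cdot I$.
\end{lemma}

\begin{proof}
Fix a round $t$ and an agent $i$. Cut $[0,1]$ into intervals of lengths $\xx_t(b)$, $b\in A$,
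arranged from $i$'s best alternative to her worst. The interval of $b$ ends at $\xx_t(h_i(b))$,
and $g$ is nonincreasing, so
\begin{equation}\label{eq:riemann}
\sum_{b\in A}\xx_t(b)\cdot g\bigl(\xx_t(h_i(b))\bigr)\le I.
\end{equation}
Averaging over $i$ and multiplying by $w_t(A)$ gives $w_{t+1}(A)\le I\cdot w_t(A)$. Writing
$s_t=\score(a,\xx_t)$, we get
\begin{equation}\label{eq:product}
s_1\cdots s_T=w_{T+1}(a)\le w_{T+1}(A)\le m\cdot I^T.
\end{equation}
It remains to see that $\score(a,\xbar)\le(s_1\cdots s_T)^{1/T}$. By convexity of $\ln g$ and then
by the AM-GM inequality,
\[
\frac{\score(a,\xbar)}{(s_1\cdots s_T)^{1/T}}
\le\frac1n\sum_{i\in N}\prod_{t=1}^T\left(\frac{g(\xx_t(h_i(a)))}{s_t}\right)^{1/T}
\le\frac1T\sum_{t=1}^T\frac1n\sum_{i\in N}\frac{g(\xx_t(h_i(a)))}{s_t}=1.\qedhere
\]
\end{proof}

\subsection{The Exponential Rule}\label{sec:exp}

\begin{definition}[Exponential Rule, $\ER$]
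The Exponential Rule is $f_{g,T}$ with $g(s)=e^{-2\sqrt m\,s}$ and $T=\lceil3\ln m\rceil$.
\end{definition}

\begin{theorem}\label{thm:main}
The Exponential Rule satisfies
\[
\D_m(\ER,\bal)\le2\sqrt m.
\]
More generally, if $g(s)=e^{-\lambda s}$ with $\lambda\ge\sqrt{e\,m^{1+1/T}}$, then
$\D_m(f_{g,T},\bal)\le\lambda$.
\end{theorem}

\begin{proof}
We prove the general claim. It covers $\ER$, for which $e\,m^{1/T}\le e^{4/3}<4$.

Fix a profile, consistent balanced utilities, and $a\in A$. Every real $y$ satisfies
$2\le y+e^{1-y}$. Take $y=\lambda\,\xbar(h_i(a))$ and multiply by $u_i(a)$. By
\eqref{eq:consistent} and $u_i(a)\le1$,
\[
2u_i(a)\le\lambda\,u_i(\xbar)+e\cdot g\bigl(\xbar(h_i(a))\bigr).
\]
Sum over the agents and apply Lemma~\ref{lem:key}, noting that $I\le1/\lambda$:
\[
2\UW(a)
\le\lambda\UW(\xbar)+\frac{e\,m^{1/T}\,n}{\lambda}
\le\lambda\Bigl(\UW(\xbar)+\frac nm\Bigr)
\le2\lambda\UW(\xx).
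\]
The middle step is the assumption on $\lambda$. The last step holds because
$2u_i(\xx)=u_i(\xbar)+\frac1m\sum_bu_i(b)$ and $\sum_bu_i(b)\ge1$.
\end{proof}

With $T=\lceil\ln^2m\rceil$ and the smallest permitted $\lambda$, the bound becomes
$(\sqrt e+o(1))\sqrt m$, where $\sqrt e<1.65$. The order $\sqrt m$ cannot be improved, either for
unit-sum utilities \citep{BCHLPS15} or for approval and unit-range utilities
\citep[Theorem~3.6]{EKPS24}.

\subsection{Computation}\label{sec:computation}

The positions $\xx_t(h_i(a))$ are the prefix sums of $\xx_t$ along the ranking of agent $i$. A
round thus takes $O(nm)$ arithmetic operations and evaluations of $g$, and $\ER$ takes
$O(nm\log m)$ in total.

Exact real arithmetic is not needed. Suppose that each update multiplies by a number between the
true score and $1+\eta$ times the true score. In the proof of Lemma~\ref{lem:key}, let $s_t$ be
this multiplier. Then \eqref{eq:product} holds with $(1+\eta)I$ in place of $I$, and the final
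``$=1$'' becomes ``$\le1$''. So the lemma loses only a factor of $1+\eta$. Since
$1.05\cdot e^{4/3}<4$, the bound $2\sqrt m$ survives with $\eta=0.05$. The scores of $\ER$ lie in
$[e^{-2\sqrt m},1]$, so multipliers with $O(\sqrt m)$ binary digits suffice, and the weights then
have $O(\sqrt m\log m)$ digits. Hence a lottery with distortion at most $2\sqrt m$ can be computed
in deterministic polynomial time.

\section{Proportional Fairness}

For fairness, we use the score function $g(s)=1/(s+\frac1m)$. In the first round it awards
$m/(r+1)$ points for the $r$-th place, so the resulting rule is a repeated variant of the harmonic
rule.

\begin{theorem}\label{thm:pf}
Let $g(s)=1/(s+\frac1m)$ and $L=\ln(m+1)$. Then $\D_m^{\PF}(f_{g,T})\le2m^{1/T}L$ for all $T\ge1$.
In particular, if $T\ge L(L+1)$, then
\[
\D_m^{\PF}(f_{g,T})\le2(1+\ln(m+1)).
\]
\end{theorem}

\begin{proof}
The function $g$ is decreasing, $\ln g(s)=-\ln(s+\frac1m)$ is convex, and $I=L$. Fix $a\in A$. As
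$h_i(a)$ is nonempty, we have $\xx(h_i(a))\ge\frac12\bigl(\xbar(h_i(a))+\frac1m\bigr)$. By
\eqref{eq:consistent} and Lemma~\ref{lem:key},
\[
\frac1n\sum_{i\in N}\frac{u_i(a)}{u_i(\xx)}
\le\frac1n\sum_{i\in N}\frac1{\xx(h_i(a))}
\le2\score(a,\xbar)\le2m^{1/T}L.
\]
If $T\ge L(L+1)$, then $m^{-1/T}\ge e^{-1/(L+1)}\ge L/(L+1)$, which gives the second claim.
\end{proof}

Rounding as in Section~\ref{sec:computation} with $\eta=1/(4+4L)$ makes this rule computable in
polynomial time. Its guarantee is then $2(1+L+\frac14)$, which is still below $2(1+\ln(2m))$.
As \citet[Propositions~2.6 and~2.7]{EKPS24} explain, any bound on $\D^{\PF}_m$ is also a bound on
the distortion for Nash welfare and on the approximation to the core, so those consequences carry
over as well.

\section{Discussion}

We have derived the $O(\sqrt m)$ bound on distortion and the $O(\log m)$ bound on proportional
fairness from one lemma about one recurrence. \citet{EKPS24} close by asking for simple rules with
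good guarantees on these measures. Repeated scoring is an answer: it is asymptotically optimal for
either measure, and its outcome can be checked by recounting the ballots $O(\log m)$ times.

Two questions arise. Theorem~\ref{thm:main} gives distortion $O(m^{1/2+1/(2T)})$ after $T$ rounds.
Can some score function reach $O(\sqrt m)$ in $o(\log m)$ rounds? And can repeated scoring stand
in for the equilibria used in metric distortion \citep{CFHRWY26}, where the relevant functions
need not be log-convex?

\appendix
\section*{Appendix}

\section{The Stable Lottery Rule}\label{app:stable}

Nothing above depends on this appendix. \citet{EKPS24} state their theorem for a particular rule,
and we show here that this form of it can also be proved without the minimax theorem.

Let $k\in\{1,\dots,m\}$. For $X\subseteq A$, let $V(a,X)$ count the agents who rank $a$ strictly
above every member of $X$. The distribution of a random $k$-element set $X$ is a \emph{stable
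lottery} if $\E[V(a,X)]<n/k$ for all $a\in A$. The following is an explicit version of the
existence theorem of \citet{CJMW20}, from whom we also take the idea of independent draws.

\begin{corollary}\label{cor:stable}
Compute $\xbar$ with $g(s)=e^{-(k+1)s}$ and $T\ge2(k+1)\ln m$. Form $X$ from $k$ independent draws
from $\xbar$, padded arbitrarily to size $k$. Then the distribution of $X$ is a stable lottery.
\end{corollary}

\begin{proof}
Agent $i$ counts towards $V(a,X)$ only if all draws miss $h_i(a)$. This has probability $(1-s)^k$
for $s=\xbar(h_i(a))$, and
\[
(1-s)^k=\Bigl(\frac k{k+1}\Bigr)^k\Bigl(1+\frac{1-(k+1)s}{k}\Bigr)^k
\le\Bigl(\frac k{k+1}\Bigr)^k e\cdot g(s).
\]
Summing over the agents and using Lemma~\ref{lem:key} with $I\le\frac1{k+1}$, we obtain
\[
\E[V(a,X)]\le\frac nk\cdot e\,m^{1/T}\Bigl(1-\frac1{k+1}\Bigr)^{k+1}<\frac nk.
\]
For the last step, put $y=\frac1{k+1}$. Then $m^{1/T}\le e^{y/2}$, while
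$\ln(1-y)<-y-y^2/2$ gives $(1-y)^{1/y}<e^{-1-y/2}$.
\end{proof}

The \emph{Stable Lottery Rule} takes any stable lottery with $k=\lceil\sqrt m\rceil$, sets
$\yy(b)=\Pr[b\in X]/k$, and outputs $\xx(b)=\frac12\yy(b)+\frac1{2m}$. (The original statement
treats $\sqrt m$ as an integer.) By Corollary~\ref{cor:stable}, the rule is well defined. What
remains is the welfare estimate of its authors, which we include in condensed form.

\begin{corollary}[\citealp{EKPS24}]
The Stable Lottery Rule has distortion at most $2\lceil\sqrt m\rceil$ on $\bal$.
\end{corollary}

\begin{proof}
Fix $a\in A$. An agent counted by $V(a,X)$ has $u_i(a)\le1$, and any other agent has
$u_i(a)\le\sum_{b\in X}u_i(b)$. Summing over the agents and taking expectations,
\[
\UW(a)\le k\UW(\yy)+\frac nk\le k\Bigl(\UW(\yy)+\frac nm\Bigr)\le2k\UW(\xx).\qedhere
\]
\end{proof}

\end{document}
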